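\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tY}{\widetilde{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Solvable aspherical strictly pseudoconvex CR manifolds}
\author{Claude}
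\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a compact aspherical strictly pseudoconvex CR manifold of dimension at least five with virtually solvable fundamental group has a finite cover homeomorphic to a cusp cross-section of a product of complex balls. In particular, in these dimensions only Heisenberg nilmanifolds admit such a structure among nilmanifolds.
\end{abstract}
\maketitle

\section{Introduction}
Nilmanifolds and solvmanifolds are a traditional test for how much topology a geometric structure remembers. A Kähler nilmanifold is a torus~\cite{BG}, and a compact aspherical Kähler manifold with virtually solvable fundamental group is finitely covered by a torus~\cite{BC}. In odd dimensions, a Sasakian nilmanifold is a quotient of a Heisenberg group~\cite{CDMY}. Kasuya~\cite{Kas} treated polycyclic Sasakian groups, and De Nicola and Yudin~\cite{DY} showed that a compact aspherical Sasakian manifold with virtually solvable fundamental group has a finite cover diffeomorphic to a Heisenberg nilmanifold. At the other extreme, every odd-dimensional nilmanifold is contact, because it is parallelizable~\cite{BEM}.

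Strictly pseudoconvex CR structures lie between Sasakian and contact structures. Every compact orientable $3$-manifold has one. In dimension at least five, a compact manifold has one exactly when it is \emph{holomorphically fillable}, that is, when it bounds a compact strongly pseudoconvex complex manifold. Bungart~\cite{Bun} and Popescu-Pampu~\cite{PP} proved that certain cup products vanish on such manifolds, following the work of Durfee and Hain~\cite{DH} on links of singularities. This rules out tori. It says nothing about the $5$-dimensional nilmanifold of the free $3$-step nilpotent group on two generators, where all products of classes of degree one and two vanish. As far as we know, the holomorphically fillable nilmanifolds had not been determined even in dimension five.

In this paper we answer the question for nilmanifolds and, up to finite covers, for all aspherical manifolds with solvable fundamental group. Compact manifolds are connected and have no boundary unless stated otherwise.

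Let $\Heis_{2m-1}=\C^{m-1}\times\R$ be the Heisenberg group, so that $\Heis_1=\R$. The group $\Heis_{2m-1}\rtimes(\R_{>0}\times U(m-1))$ acts on the Siegel model $\{\operatorname{Im} z>|w|^2\}\subset\C^{m-1}\times\C$ of the complex $m$-ball. An element with component $a\in\R_{>0}$ multiplies $\operatorname{Im} z-|w|^2$ by $a$. Denote by $G_{k,m}$ the subgroup of the $k$th power of this group defined by $a_1\cdots a_k=1$. It acts transitively, with compact stabilizers, on the hypersurface
\[
\Sigma_{k,m}=\Bigl\{\prod_{j=1}^k(\operatorname{Im} z_j-|w_j|^2)=1\Bigr\}\cong\R^{2km-1}
\]
in the product of $k$ balls. This hypersurface is strictly pseudoconvex, since $-\sum\log(\operatorname{Im} z_j-|w_j|^2)$ is strictly plurisubharmonic. We call a torsion-free cocompact lattice $\Gamma\subset G_{k,m}$ a \emph{cusp group}, and $\Gamma\backslash\Sigma_{k,m}$ a \emph{cusp manifold}, of type $(k,m)$. All types occur: for a totally real field $K$ of degree $k$, extend the lattice $\mathcal O_K[i]^{m-1}\times\mathcal O_K$ of $\Heis_{2m-1}^k$ by the totally positive units, acting by $(w,t)\mapsto(uw,u^2t)$. Type $(1,n)$ contains the Heisenberg nilmanifolds, and type $(n,1)$ contains the Hilbert modular cusps.

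Our main result says that there are essentially no other examples.

\begin{theorem}\label{main}
Let $N^{2n-1}$, $n\ge3$, be a compact oriented aspherical manifold with virtually solvable fundamental group. The following are equivalent.
\begin{enumerate}
\item[(i)] Some compact strictly pseudoconvex CR manifold of dimension $2n-1$ has a map of non-zero degree to $N$.
\item[(ii)] A subgroup of finite index in $\pi_1(N)$ is a cusp group of type $(k,m)$ with $km=n$.
\item[(iii)] A finite cover of $N$ is homeomorphic to a cusp manifold.
\end{enumerate}
If these conditions hold and $\pi_1(N)$ is nilpotent, then $\pi_1(N)$ is a lattice in $\Heis_{2n-1}$.
\end{theorem}

\begin{corollary}\label{nil}
A compact nilmanifold of dimension at least five admits a strictly pseudoconvex CR structure, invariant or not, if and only if it is a Heisenberg nilmanifold. A compact aspherical strictly pseudoconvex CR manifold of dimension at least five with nilpotent fundamental group is homeomorphic to a Heisenberg nilmanifold.
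\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to the identity map. A nilmanifold is determined up to diffeomorphism by its fundamental group, by Malcev's theorem. Compact aspherical manifolds of dimension at least five with isomorphic polycyclic fundamental groups are homeomorphic~\cite{FJ}.
\end{proof}

In contrast with the Sasakian case~\cite{DY}, the second statement of the corollary fails for diffeomorphisms. Connected sums preserve holomorphic fillability, by attaching a $1$-handle~\cite{El}. Hence the sum of a Heisenberg nilmanifold and an exotic Brieskorn sphere is fillable, and it is not diffeomorphic to a nilmanifold~\cite{FG}.

We deduce Theorem~\ref{main} from a sharp bound for quotients of local fundamental groups. Write $h(\Gamma)$ for the Hirsch length of a polycyclic group $\Gamma$.

\begin{theorem}\label{local}
Let $L$ be the link of a normal isolated singularity of dimension $n\ge2$, and let $Y$ be a resolution. Let $\rho\colon\pi_1(L)\to\Gamma$ be a surjection onto a torsion-free polycyclic group that does not factor through $\pi_1(Y)$. Then $h(\Gamma)\ge2n-1$. If equality holds, then a subgroup of finite index in $\Gamma$ is a cusp group of type $(k,m)$ with $km=n$. If moreover $\Gamma$ is nilpotent, it is a lattice in $\Heis_{2n-1}$.
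\end{theorem}

Surface singularities with solvable local fundamental group were classified by Wagreich~\cite{Wag}; see~\cite{Kol} for links in higher dimension. In Theorem~\ref{local} the link need not be aspherical and its group need not be solvable. This generality is essential for Theorem~\ref{main}. A fillable manifold is usually not a link~\cite{PP}, and its filling may have many singular points, over which we have no control. In particular $\Gamma$ is an arbitrary quotient, with no reason to respect the mixed Hodge structure of~\cite{DH}. The basic cohomology used in Sasakian geometry is not available either.

The proof goes as follows. The loops around the exceptional divisors produce a number field $K$ of some degree $k$, together with a group of units of some rank $r$. A maximum principle on the dual complex finds a stratum of dimension at least $n-r-1$ on which a class coming from a subquotient $H$ of $\Gamma$ is big. Hodge theory on this stratum gives $h(H)\ge2(n-r-1)$. Thus
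\[
h(\Gamma)\ge k+2(n-r-1)+r,
\]
and Dirichlet's inequality $r\le k-1$ yields the bound. In the case of equality we obtain a product of Heisenberg groups. A second use of the maximum principle shows that the units act on it by similarities.

Section~\ref{prelim} collects facts on fillings, resolutions and polycyclic groups. Section~\ref{bigsec} contains the Hodge-theoretic estimate and Section~\ref{maxsec} the maximum principle. Both theorems are proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}
\subsection{\it Fillings}
The cobordism in the next proposition also appears in~\cite{PP}.

\begin{proposition}\label{fill}
Let $M^{2n-1}$, $n\ge3$, be a compact strictly pseudoconvex CR manifold. Suppose $f\colon M\to N$ is a map of non-zero degree to a compact oriented aspherical manifold. Then the link of some normal isolated singularity of dimension $n$ has a map of non-zero degree to $N$.
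\end{proposition}
\begin{proof}
By the theorems of Boutet de Monvel~\cite{BdM} and Harvey and Lawson~\cite{HL}, $M$ is the boundary of a compact normal Stein space $X$ with finitely many singular points $x_j$, all interior. Let $\tau$ be a strictly plurisubharmonic function on $X$ that vanishes on $M$ and is negative elsewhere. Choose local embeddings at the points $x_j$ and cut-off functions $\chi_j$ with small supports. For large $C$ the function
\[
\psi=C\tau+\sum_j\chi_j\log|z-x_j|^2
\]
is strictly plurisubharmonic on $X^{\mathrm{reg}}$. After a small perturbation, $-\psi$ is a proper Morse function that is minimal along $M$ and whose critical points have index at least $n\ge3$. Hence $\pi_1(M)\to\pi_1(X^{\mathrm{reg}})$ is an isomorphism, and $f$ extends to $X^{\mathrm{reg}}$. There $M$ is homologous to the sum of the links of the $x_j$. So $\deg f$ is the sum of the degrees of the extension on these links.
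\end{proof}

\subsection{\it Resolutions}
Call a real $(1,1)$-class on a compact Kähler manifold \emph{big} if it is the sum of a Kähler class and the class of an effective $\R$-divisor. On a point we regard the zero class as ample and big.

\begin{lemma}\label{somewhere}
A smooth closed real $(1,1)$-form whose class is big is positive definite at some point.
\end{lemma}
\begin{proof}
Such a form $\Psi$ satisfies $\Psi+dd^c\psi=\kappa+[D]$, where $\kappa$ is Kähler and $D$ is effective. The function $\psi$ is smooth off $D$ and tends to $-\infty$ along $D$. At its maximum point we have $\Psi\ge\kappa$.
\end{proof}

Consider a normal isolated singularity of dimension $n\ge2$ with link $L$. Resolve a small closed conical neighbourhood by blow-ups. We obtain a compact manifold $Y$ with boundary $L$, whose exceptional divisor $E=\bigcup E_i$ has simple normal crossings. There is a divisor $Z=\sum z_iE_i$, with all $z_i>0$, such that $-Z$ is ample on $E$.

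The inclusion $L\subset Y\setminus E$ is a homotopy equivalence. The kernel of $\pi_1(L)\to\pi_1(Y)$ is generated by the \emph{meridians}, that is, by the conjugates of small loops around the $E_i$. This kernel does not depend on the resolution. A homomorphism defined on $\pi_1(L)$ is \emph{ramified} if it does not kill all meridians.

A connected finite cover of $L$ is again the link of a normal isolated singularity. Some power of each meridian lifts to a loop that bounds a disc in a resolution of the new singularity. Therefore a ramified homomorphism to a torsion-free group stays ramified on finite covers.

\begin{lemma}\label{unram}
No homomorphism $a\colon\pi_1(L)\to\R$ is ramified.
\end{lemma}
\begin{proof}
Let $a_i$ be the value of $a$ on a meridian of $E_i$. The exact sequence of the pair $(Y,Y\setminus E)$ shows that $D=\sum a_iE_i$ is zero in $H^2(Y,\R)$. If $D\ne0$, we may assume that $c=\max a_i/z_i$ is positive. On a component where the maximum is attained, $-D=-cZ+(cZ-D)$ is big, hence non-zero. This is a contradiction.
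\end{proof}

\subsection{\it Polycyclic groups}\label{hull}
Let $H$ be a torsion-free polycyclic group. Its Fitting subgroup $\Fitt(H)$ is the largest nilpotent normal subgroup, and $H/\Fitt(H)$ is virtually abelian. So, after passing to a normal subgroup of finite index, we may assume that $H/\Fitt(H)$ is free abelian.

We use the algebraic hull in the form given by Baues~\cite{Bau}. After passing to a subgroup of finite index, $H$ is Zariski dense in a real algebraic group $U\rtimes T$ with the following properties.
\begin{itemize}
\item $T$ is an algebraic torus, and $U$ is unipotent of dimension $h(H)$ and contains $\Fitt(H)$. If $H$ is nilpotent, then $T=1$.
\item The affine action of $H$ on $U$ is free, proper and cocompact.
\item If $\fu$ is the Lie algebra of $U$, the $T$-invariant left-invariant forms give an isomorphism $H^\bullet(\fu,\R)^T\cong H^\bullet(H,\R)$.
\end{itemize}
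The algebra $\bigwedge\fu_\C^*$ is graded by the characters of $T$, which we call weights. A left-invariant form of weight $\chi$ descends to a form on $H\backslash U$ with values in a rank one local system $\C_\chi$. Models of this kind were studied by Kasuya~\cite{Kas2}.

\section{Big classes coming from polycyclic groups}\label{bigsec}
The result of this section concerns compact Kähler manifolds only. Its proof lifts a Chevalley--Eilenberg algebra to a $dd^c$-model, as in~\cite{DGMS} and, for Sasakian manifolds, in~\cite{DY}. We need a version with local coefficients. The last step is the classical argument against Kähler structures on nilpotent Lie algebras, cf.~\cite{BG}.

\begin{theorem}\label{bigthm}
Let $S$ be a compact Kähler manifold of dimension $d$, let $H$ be a torsion-free polycyclic group, and let $\rho\colon\pi_1(S)\to H$ be a homomorphism. Suppose that $\rho^*e$ is big for some $e\in H^2(H,\R)$. Then $h(H)\ge2d$. If equality holds, then $H$ is virtually abelian.
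\end{theorem}
\begin{proof}
We may assume $d>0$. We may also replace $H$ by the image of $\rho$, because a subgroup with the same Hirsch length has finite index. Bigness persists on finite covers, so we can suppose that $H$ is as in Section~\ref{hull}. Represent $e$ by a $T$-invariant cocycle $B\in\bigwedge^2\fu^*$. A smooth map $S\to H\backslash U$ inducing $\rho$ gives a weight-preserving homomorphism of differential graded algebras
\[
\mu\colon\bigwedge\fu_\C^*\longrightarrow\cA=\bigoplus_\chi\Omega^\bullet(S,\C_\chi).
\]

The flat connection of $\C_\chi$ is $\nabla+\theta_\chi+\bar\theta_\chi$, where $\nabla$ is flat and unitary and $\theta_\chi$ is a holomorphic $1$-form. The class of $\theta_\chi+\bar\theta_\chi$ is $\pm\rho^*\log|\chi|$. Put
\[
D'=\nabla^{1,0}+\bar\theta_\chi,\qquad D''=\nabla^{0,1}+\theta_\chi.
\]
These operators are derivations of $\cA$. By Simpson's Kähler identities and formality lemma~\cite[Section~2]{Sim}, harmonic forms are killed by $D'$ and $D''$, and
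\[
\cA\longleftarrow\ker D'\longrightarrow H^\bullet(\cA)
\]
are quasi-isomorphisms of algebras, the last algebra having zero differential. Since $\bigwedge\fu_\C^*$ is a Sullivan algebra, the lifting property \cite[Prop.~12.9]{FHT} applies. Its proof is an induction on generators and respects weights. We obtain a weight-preserving homomorphism of differential graded algebras $\eta\colon\bigwedge\fu_\C^*\to H^\bullet(\cA)$ that agrees with $\mu$ on cohomology.

For $v\in\fu_\C^*$ of weight $\chi$, let $\hat v$ be the harmonic form in the class $\eta(v)$. Split the equations $D'\hat v=D''\hat v=0$ by type. If $\theta_\chi=0$, then $\hat v^{1,0}$ is holomorphic and $\hat v^{0,1}$ is antiholomorphic. If $\theta_\chi\neq0$, then
\begin{equation}\label{theta}
\theta_\chi\wedge\hat v^{1,0}=0,\qquad\bar\theta_\chi\wedge\hat v^{0,1}=0.
\end{equation}
Write $B=\sum v_a\wedge v_a'$, where $v_a$ and $v_a'$ have mutually inverse weights. Then $\Psi=\sum\hat v_a\wedge\hat v_a'$ is a closed complex $2$-form representing $\rho^*e$. By~\eqref{theta}, the terms with $\theta_\chi\ne0$ have type $(1,1)$. Thus $\Psi^{2,0}$ is holomorphic and $\Psi^{0,2}$ is antiholomorphic. Both vanish, because $\rho^*e$ has type $(1,1)$.

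By Lemma~\ref{somewhere}, $\operatorname{Re}\Psi$ is positive definite at some point $p$. Moving $p$ slightly, we arrange that $\theta_\chi(p)\ne0$ for each weight $\chi$ of $\fu_\C^*$ with $\theta_\chi\neq0$. A matrix with positive definite Hermitian part is invertible, so $\Psi_p$ is non-degenerate. Hence, after trivializing the local systems at $p$, the map
\begin{equation}\label{eval}
\fu_\C^*\to T_p^*S\otimes\C,\qquad v\mapsto\hat v(p),
\end{equation}
is surjective. This proves $h(H)\ge2d$.

Assume now that $h(H)=2d$. Then~\eqref{eval} is bijective and $B$ is non-degenerate. Suppose that some $v\neq0$ has a weight $\chi$ with $\theta_\chi\ne0$. As $B$ is non-degenerate, there is $v'\ne0$ of weight $\chi^{-1}$. The class $\log|\chi|\in H^1(H,\R)$ is represented by a $T$-invariant $v_0\neq0$, and $\hat v_0=\pm(\theta_\chi+\bar\theta_\chi)$. The vectors $v,v',v_0$ have distinct weights, so they are independent. By~\eqref{theta}, their images under~\eqref{eval} lie in the plane spanned by $\theta_\chi(p)$ and $\bar\theta_\chi(p)$, which is absurd.

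So all weights have modulus one on $H$. The action of $H$ on the Lie algebra of $\Fitt(H)$ preserves a lattice. By Kronecker's theorem, a subgroup of finite index acts unipotently. Therefore $H$ is virtually nilpotent.

Pass to a finite cover so that $H$ is nilpotent and $T=1$, and repeat the construction over $\R$, using the real formality of~\cite{DGMS}. The forms $\hat v$ now assemble into a real harmonic form $\omega\in\Omega^1(S,\fu)$. At a suitable point $p$, the map $\omega_p\colon T_pS\to\fu$ is an isomorphism. It carries the complex structure of $T_pS$ to a complex structure $J$ on $\fu$ with $B(x,Jx)>0$ for $x\ne0$.

Since $\eta$ is a chain map, $[\omega,\omega]$ is exact. Its $(2,0)$-part is holomorphic, and hence zero. This means that $[Jx,Jy]=[x,y]$, so the centre of $\fu$ is $J$-invariant. The cocycle identity shows that the centre is $B$-orthogonal to $[\fu,\fu]$. If $\fu$ were not abelian, a non-zero central element $x\in[\fu,\fu]$ would satisfy $B(x,Jx)=0$. Thus $\fu$ is abelian.
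\end{proof}

\section{On the strata of the exceptional divisor}\label{maxsec}
We now prove a non-linear version of the negativity lemma, cf.~\cite[Lemma~3.39]{KM}. Keep the notation $Y$, $E$, $Z$ of Section~\ref{prelim}.

Let $K$ be a number field, let $\cU\subset\mathcal O_K^\times$ be a subgroup, and let $\tY\to Y$ be a Galois cover with group $\cU$. From now on the index $i$ runs over the components $\tE_i$ of the preimage $\tE$ of $E$, and $z_i$ is the coefficient of $\tE_i$ in the pull-back of $Z$. Suppose that we are given elements $\gamma_i\in K$ with $\gamma_{ui}=u\gamma_i$ for all $u\in\cU$. For a real linear form $\ell$ on $K_\R=K\otimes\R$, consider the locally finite divisor
\[
D_\ell=\sum_i\ell(\gamma_i)\tE_i.
\]

A \emph{stratum} is a connected component of a non-empty intersection of some $\tE_i$. If $I(V)$ is the set of indices $i$ with $V\subset\tE_i$, then $\dim V=n-|I(V)|$. A \emph{facet} of $V$ is a stratum of codimension one in $V$. We call $V$ \emph{active} if $\gamma_i\ne0$ for some $i\in I(V)$. In this case $\tE_i$ has trivial stabilizer in $\cU$. Thus an active stratum is a projective manifold that maps isomorphically onto its image in $Y$.

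\begin{proposition}\label{max}
Let $\cU'\subset\cU$ be a subgroup of rank $r$. Let $\cC$ be a union of finitely many $\cU'$-orbits of strata, at least one of them active. Then there are a linear form $\ell$ and an active stratum $V$, containing a member of $\cC$, such that $\dim V\ge n-r-1$ and
\[
-[D_\ell]|_V=\alpha+\sum_{V'}b_{V'}[V']\quad\text{in }H^2(V,\R).
\]
Here $\alpha$ is ample, $V'$ runs over the facets of $V$, and $b_{V'}\ge0$ whenever $V'\in\cC$.
\end{proposition}
\begin{proof}
Each archimedean place $v$ of $K$ gives an absolute value $|\cdot|_v$ on $K_\R$ and an element $\log|\cdot|_v$ of $\operatorname{Hom}(\cU',\R)\cong\R^r$. By the product formula, $0$ lies in the convex hull of these elements. Carathéodory's theorem provides a set $\cP$ of at most $r+1$ places and numbers $a_v>0$ with sum $1$ such that
\[
\Phi(x)=\prod_{v\in\cP}|x|_v^{a_v}
\]
is $\cU'$-invariant. This function is homogeneous of degree one, positive on $K^\times$, and smooth where it is positive.

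Choose $0<\varepsilon<\min z_i$ so small that $-Z$ remains ample on $E$ whenever its coefficients are changed by at most $\varepsilon$. To a stratum $V$ attach the cone $C_V=\R_{\ge0}^{I(V)}$, and on this cone put
\[
\gamma(s)=\sum s_i\gamma_i,\qquad Z_\varepsilon(s)=\sum z_is_i-\varepsilon|s|,
\]
where $|s|$ is the Euclidean norm. The ratio $\Phi(\gamma(s))/Z_\varepsilon(s)$ is continuous for $s\ne0$, and it is invariant under scaling and under $\cU'$. So it attains a maximum $c$ on the union of the cones of the members of $\cC$. We have $c>0$, since $\cC$ contains an active stratum.

Let the maximum be attained at $s\in C_{V_0}$ with $V_0\in\cC$. Let $I$ be the support of $s$, and let $V\supset V_0$ be the stratum with $I(V)=I$. As $x=\gamma(s)$ is non-zero, $V$ is active. Put $\ell=d\Phi_x$. The function $F=cZ_\varepsilon-\Phi\circ\gamma$ is non-negative on the cones under consideration and vanishes at $s$.

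We first use the second derivatives of $F$ along $C_V$. Let $Q\subset K_\R$ be the subspace on which the differentials at $x$ of the functions $\log|\cdot|_v$, $v\in\cP$, all coincide. Its codimension is at most $r$. Write $\Phi=g\circ y$, where $y=(|\cdot|_v)_{v\in\cP}$ and $g(y)=\prod y_v^{a_v}$. For $\xi\in Q$ the vector $dy(\xi)$ is proportional to $y(x)$. By homogeneity, the second derivatives of $g$ do not contribute to the Hessian of $\Phi$ in the direction $\xi$. The remaining terms are non-negative, because $g$ is increasing and each $|\cdot|_v$ is convex. So the Hessian of $\Phi$ is non-negative on $Q$.

On the other hand, the Hessian of $F$ at $s$ is non-negative on $\R^I$, while that of $Z_\varepsilon$ is negative on all vectors outside the line $\R s$. Hence the preimage of $Q$ in $\R^I$ lies in this line. It follows that $|I|\le r+1$, that is, $\dim V\ge n-r-1$.

Next we use the first derivatives. For $i\in I$ they give
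\[
\ell(\gamma_i)=c\,(z_i-\varepsilon s_i/|s|).
\]
If a facet $V'\subset V\cap\tE_j$, $j\notin I$, belongs to $\cC$, then differentiating into $C_{V'}$ gives $cz_j\ge\ell(\gamma_j)$. Put $Z'=\sum z_i\tE_i-\varepsilon\sum_{i\in I}(s_i/|s|)\tE_i$. Then
\[
-D_\ell=-cZ'+\sum_{j\notin I}\bigl(cz_j-\ell(\gamma_j)\bigr)\tE_j.
\]
Distinct lifts of one component of $E$ are disjoint. So $Z'|_V$ is the restriction of one of the allowed perturbations of $Z$, and $-cZ'|_V$ is ample. Restricting the last equality to $V$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{main}}\label{proof}
Let $\rho\colon\pi_1(L)\to\Gamma$ be as in Theorem~\ref{local}, and put $\Lambda=\Fitt(\Gamma)$. Passing to a finite cover of $L$, we assume that $\Gamma/\Lambda$ is free abelian. No cover is needed if $\Gamma$ is nilpotent.

By Lemma~\ref{unram}, $\rho$ sends all meridians to $\Lambda$. Let $\fn$ be the rational Malcev Lie algebra of $\Lambda$, and let $\fm\subset\fn$ be the span of the logarithms of their images. It is a non-zero $\Gamma$-invariant ideal. Choose a maximal proper $\Gamma$-invariant subspace $\fm'\subset\fm$ and set $W=\fm/\fm'$.

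The normal subgroup $\Lambda$ acts unipotently on the irreducible module $W$, hence trivially. So $\Gamma$ acts through an abelian group, which generates a number field $K\subset\operatorname{End}(W)$, and $\dim_KW=1$. We identify $W$ with $K$ and put $k=[K:\Q]$. The image $W_\Z$ of $\Lambda\cap\exp\fm$ is an invariant lattice in $W$. Therefore $\Gamma$ acts through a character $u\colon\Gamma\to\mathcal O_K^\times$. Let $\Gamma_0$ be its kernel, $\cU$ its image and $r$ the rank of $\cU$. We have a central extension
\[
0\to W_\Z\to\widehat H=\Gamma_0/(\Lambda\cap\exp\fm')\to H=\Gamma_0/(\Lambda\cap\exp\fm)\to1
\]
of torsion-free polycyclic groups. Denote its class by $e\in H^2(H,W_\Z)$.

The character $u\circ\rho$ is not ramified, so it defines a $\cU$-cover $\tY\to Y$. The map $\rho$ induces homomorphisms $\pi_1(\tY\setminus\tE)\to\widehat H$ and $\pi_1(\tY)\to H$. We denote the latter by $\rho$ again. Let $\gamma_i\in W_\Z$ be the image of a meridian of $\tE_i$. These elements span $W$ and satisfy $\gamma_{ui}=u\gamma_i$, so we are in the setting of Section~\ref{maxsec}.

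The central extension gives a principal bundle over $K(H,1)$ with fibre $W_\R/W_\Z$ and Chern class $e$. Its pull-back to $\tY$ has a section over $\tY\setminus\tE$, whose winding number around $\tE_i$ is $\gamma_i$. Hence, replacing $e$ by $-e$ if necessary,
\begin{equation}\label{class}
\rho^*(\ell\circ e)=-[D_\ell]\quad\text{in }H^2(\tY,\R),\text{ for every }\ell.
\end{equation}

\begin{claim}\label{count}
We have $h(\Gamma)\ge2n-1$. In the case of equality:
\begin{enumerate}
\item[(a)] $\fm'=0$, the field $K$ is totally real, and $r=k-1$;
\item[(b)] $\Gamma_0=\Lambda$ and $H\cong\Z^{2d}$, where $d=n-k$;
\item[(c)] $-[D_\ell]$ is big on an active stratum $S$ of dimension $d$, for some $\ell$.
\end{enumerate}
\end{claim}
\begin{proof}
Apply Proposition~\ref{max} to $\cU$ and the set of all strata. We obtain an active stratum $S$ with $\dim S\ge n-r-1$ on which some $-[D_\ell]$ is big. By~\eqref{class} and Theorem~\ref{bigthm}, $h(H)\ge2\dim S$. Therefore
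\[
h(\Gamma)=\dim\fm+h(H)+r\ge k+2(n-r-1)+r=2n-1+(k-1-r).
\]
By Dirichlet's unit theorem $r\le k-1$, and equality forces $K$ to be totally real. This gives the bound, as well as (a) and (c).

In the case of equality $h(H)=2d=2\dim S$, so $H$ is virtually abelian by Theorem~\ref{bigthm}. Then the normal subgroup $\Gamma_0=\widehat H$ is virtually nilpotent, and $\Lambda$ has finite index in it. As $\Gamma/\Lambda$ is torsion-free, $\Gamma_0=\Lambda$. Finally, $H$ is torsion-free, nilpotent and virtually abelian, hence abelian.
\end{proof}

From now on assume that $h(\Gamma)=2n-1$, and fix $S$ and $\ell$ as in (c). Put $\fh=H\otimes\R$. The group $\cU\cong\Gamma/\Lambda$ acts on $\fh$. The class $e$ is an alternating form $B\colon\bigwedge^2H\to K$, equal up to sign to the commutator in $\Lambda$. Let $\sigma_1,\dots,\sigma_k$ be the real embeddings of $K$, and let $B_j=\sigma_j\circ B$ and $B_\ell=\ell\circ B$, viewed as forms on $\fh$. Then $u^*B_j=\sigma_j(u)B_j$ for $u\in\cU$.

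For an active stratum $V$, let $\omega_V$ be the harmonic $\fh$-valued $1$-form representing $\pi_1(V)\to H$. Its $(1,0)$-part is holomorphic, so these forms are compatible with restriction to smaller strata. By~\eqref{class}, the form $B_j(\omega_V,\omega_V)$ has a class of type $(1,1)$. Its holomorphic $(2,0)$-part must vanish:
\begin{equation}\label{iso}
B_j(\omega_V^{1,0},\omega_V^{1,0})=0,\qquad j=1,\dots,k.
\end{equation}
By Lemma~\ref{somewhere}, the pull-back of $B_\ell$ by $\omega_S$ is positive definite at some $p\in S$. So $\omega_S$ identifies $T_pS$ with $\fh$ and induces a complex structure $J$ on $\fh$. The form $B_\ell$ is positive with respect to $J$, and all $B_j$ are $J$-invariant by~\eqref{iso}.

\begin{claim}\label{split}
We have $n=km$ for an integer $m$. There is a decomposition $\fh=\fh_1\oplus\dots\oplus\fh_k$ into $J$-invariant subspaces of complex dimension $m-1$, such that $B_j$ is definite on $\fh_j$ and has kernel $\bigoplus_{i\ne j}\fh_i$.
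\end{claim}
\begin{proof}
If $d=0$, take $m=1$. Otherwise consider the Pfaffian $P(t)$ of $\sum t_jB_j$, a non-zero homogeneous polynomial of degree $d$. Each $u\in\cU$ preserves the lattice $H$, so
\[
P(\sigma_1(u)t_1,\dots,\sigma_k(u)t_k)=\pm P(t).
\]
Since $r=k-1$, the vectors $(\log|\sigma_j(u)|)_j$ span the hyperplane of vectors with sum zero. Thus all exponents in a monomial of $P$ are equal. Hence $d=k(m-1)$ for an integer $m$, and $P$ is a multiple of $(t_1\cdots t_k)^{m-1}$.

Write $\ell=\sum\ell_j\sigma_j$. All $\ell_j$ are non-zero, because $B_\ell$ is non-degenerate. Let $p_j$ be the Hermitian operator that represents $\ell_jB_j$ with respect to $B_\ell$. Then $\sum p_j=1$ and $\det_\C(\sum t_jp_j)=(t_1\cdots t_k)^{m-1}$. In particular,
\[
\det\nolimits_\C\bigl(1+(t-1)p_j\bigr)=t^{m-1}.
\]
So $p_j$ is an orthogonal projection of rank $m-1$. Orthogonal projections with sum $1$ have mutually orthogonal images, and we take $\fh_j$ to be the image of $p_j$.
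\end{proof}

If $k=1$, then $\cU$ is both finite and torsion-free, so $\Gamma=\Lambda$. As $B$ is non-degenerate, $\Gamma$ is a lattice in $\Heis_{2n-1}$. This is the only possibility when $\Gamma$ is nilpotent, since then $\Gamma$ acts trivially on $W$. For the rest of the proof of Theorem~\ref{local} we assume $k\ge2$.

Our next goal is to show that $J$ is virtually $\cU$-invariant. Let $A$ be the complex torus $(\fh,J)/H$, and let $\fh^{1,0}\subset\fh_\C$ be the $i$-eigenspace of $J$. Denote by $\cC$ the set of active strata $V$ such that $\omega_V$ integrates to a surjective holomorphic map $V\to A$.

\begin{claim}\label{linear}
Let $V$ be an active stratum. If $\omega_V^{1,0}(T_qV)\supset\fh^{1,0}$ at one point $q$, then $V\in\cC$.
\end{claim}
\begin{proof}
There is nothing to prove for $m=1$, so let $m\ge2$. Let $\omega_j$ be the component of $\omega_V^{1,0}$ in $\fh_{j,\C}$, and let $\fa_j(x)$ be its image at $x\in V$. By~\eqref{iso}, $\fa_j(x)$ is isotropic for $B_j$, so its dimension is at most $m-1$. Hence the image of $\omega_V^{1,0}$ at $q$ is exactly $\fh^{1,0}$. For $x$ in a neighbourhood $O$ of $q$, the image is $\bigoplus_j\fa_j(x)$, and $\fa_j(x)\oplus\overline{\fa_j(x)}=\fh_{j,\C}$. It suffices to show that each $\fa_j$ is constant on $O$.

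Suppose that $\fa_1$, say, is not constant. It defines a rational map from $V$ to a Grassmannian. Resolve the indeterminacy and take the Stein factorization. Let $F$ and $F'$ be two general fibres that meet $O$ and on which $\fa_1$ takes different values. They are smooth and connected, and the restriction maps from $H^1(V,\C)$ to $F$ and to $F'$ have the same kernel. Thus a holomorphic $1$-form on $V$ vanishes on $F'$ if and only if it vanishes on $F$.

It follows that $c\circ\omega_1$ vanishes on $F$ for every $c\in\fh_{1,\C}^*$ in the sum of the annihilators of $\fa_1(F)$ and $\fa_1(F')$. This sum has more than half the dimension of $\fh_{1,\C}^*$, so it contains a real form $c\ne0$. Then $c\circ\omega_V=2\operatorname{Re}(c\circ\omega_1)$ vanishes on $F$. We conclude that the kernel $R$ of $\fh^*\to H^1(F,\R)$ meets $\fh_1^*$ non-trivially.

Now $R$ is defined over $\Q$, and $\fh_j^*$ is the annihilator of the kernel of $\sigma_j\circ B$. So the automorphisms of $\C$ preserve $R_\C$ and permute the spaces $\fh_{j,\C}^*$ transitively. Therefore $R$ contains a non-zero real form $c'\in\fh_2^*$. By Hodge theory on $F$, the holomorphic form $c'\circ\omega_2$ vanishes on $F$.

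On $O$ the form $\omega_1$ is locally the differential of a holomorphic map of constant rank, and $\fa_1$ is the tangent space of the image of this map. So $\fa_1$ is constant along the leaves of $\ker\omega_1$. At a general point $x\in F\cap O$ we get $T_xF\supset\ker\omega_1$, and hence $\omega_2(T_xF)=\fa_2(x)$. The real form $c'$ thus annihilates $\fa_2(x)$ and its conjugate. So $c'=0$, a contradiction.
\end{proof}

\begin{claim}\label{invariant}
The stabilizer $\cU_J$ of $J$ has finite index in $\cU$.
\end{claim}
\begin{proof}
By Claim~\ref{linear}, $S\in\cC$. The deck transformation $u$ carries $\omega_V$ to the form $u^{-1}\circ\omega_{uV}$, and a member of $\cC$ determines $J$. So $\cU_J$ preserves $\cC$, and two members of $\cC$ in the same $\cU$-orbit lie in the same $\cU_J$-orbit. Hence $\cC$ consists of finitely many $\cU_J$-orbits.

Suppose that $\cU_J$ has rank at most $k-2$. Apply Proposition~\ref{max} to $\cU_J$ and $\cC$. It gives a form $\ell'$ and an active stratum $V$ of dimension at least $d+1$ that contains a member of $\cC$. By Claim~\ref{linear}, $V\in\cC$. Let $F$ be a component of a general fibre of $V\to A$. It has positive dimension and lies in no facet of $V$. It meets only those facets that map onto $A$, and these belong to $\cC$. By Proposition~\ref{max}, $-[D_{\ell'}]|_F$ is big. But~\eqref{class} shows that $[D_{\ell'}]|_V$ is pulled back from $A$, so it is zero on $F$. This contradiction shows that $\cU_J$ has rank $k-1$.
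\end{proof}

Let $\cU'$ be the group of totally positive units in $\cU_J$, and let $\Gamma'\subset\Gamma$ be its preimage. It has finite index. The following claim completes the proof of Theorem~\ref{local}.

\begin{claim}
The group $\Gamma'$ is a cusp group of type $(k,m)$.
\end{claim}
\begin{proof}
Each $u\in\cU'$ preserves $J$ and the subspaces $\fh_j$, and it multiplies the definite form $B_j|_{\fh_j}$ by $\sigma_j(u)$. So it acts on $\fh_j$ as $\sqrt{\sigma_j(u)}$ times a unitary map. Enlarging $\Lambda$ to its real Malcev completion $\Lambda_\R$, we embed $\Gamma'$ as a cocompact lattice in a Lie group $G$ with
\[
1\to\Lambda_\R\to G\to\cU'\to1.
\]

Since $k\ge2$ and $\cU'$ has rank $k-1$, there is $u_0\in\cU'$ with $\sigma_j(u_0)\ne1$ and $\sigma_j(u_0)\ne\sigma_i(u_0)^2$ for all $i,j$. Indeed, these conditions exclude finitely many proper subspaces in logarithmic coordinates. Lift $u_0$ to $g_0\in G$, and let $C$ be the centralizer of $g_0$. The action of $g_0$ on $\fn_\R$ does not have the eigenvalue $1$. Hence $\nu\mapsto\nu g_0\nu^{-1}g_0^{-1}$ is a bijection of $\Lambda_\R$. As $\cU'$ is abelian, every conjugate of $g_0$ lies in $\Lambda_\R g_0$, so it is a conjugate by a unique element of $\Lambda_\R$. Thus $G=\Lambda_\R\rtimes C$.

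The element $g_0$ has no common eigenvalue on $W_\R$ and on $\fh$. So $W_\R$ has a unique $g_0$-invariant complement in $\fn_\R$, and this complement is $C$-invariant. Identify it with $\fh$. By Claim~\ref{split}, we obtain $\Lambda_\R\cong\Heis_{2m-1}^k$. The group $C\cong\cU'$ acts on the $j$th factor through $\R_{>0}\times U(m-1)$, with dilation $a_j=\sigma_j(u)$. These vectors $(a_j)$ form a lattice in the group $\{a_1\cdots a_k=1\}$. Therefore $G$ is a closed cocompact subgroup of $G_{k,m}$, and $\Gamma'$ is a cocompact lattice in $G_{k,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). A solvable Poincaré duality group is polycyclic~\cite{Bie}. So $\pi_1(N)$ is torsion-free and virtually polycyclic, of Hirsch length $2n-1$. By Proposition~\ref{fill}, some link $L$ maps to $N$ with non-zero degree. The image of $\pi_1(L)$ then has finite index. Passing to finite covers of $L$ and $N$, we get a map of non-zero degree that induces a surjection $\rho$ onto a polycyclic subgroup $\Gamma\subset\pi_1(N)$ of finite index.

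If $\rho$ factored through $\pi_1(Y)$, the map would extend over $Y$, because its target is aspherical. Its degree would then be zero. So Theorem~\ref{local} applies and gives (ii). If $\pi_1(N)$ is nilpotent, it has the same Malcev completion as $\Gamma$, namely $\Heis_{2n-1}$.

The implication from (ii) to (iii) is the topological rigidity of compact aspherical manifolds of dimension at least five with virtually polycyclic fundamental group~\cite{FJ}. Finally, (iii) implies (i), because cusp manifolds are strictly pseudoconvex and finite coverings have non-zero degree.
\end{proof}

\end{document}
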